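# Nonlinear Equations for Mixed-Symmetry Massless Higher Spin Fields in $(A)dS_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formally consistent nonlinear equations are constructed in every odd dimension $d\ge5$ for the higher spin theories associated with singletons of arbitrary spin, and with arbitrary finite multiplets of singletons. Their spectra include massless mixed-symmetry fields that are not of hook type.

## 1. Introduction

A free conformal field in $d-1$ dimensions, or singleton, determines a higher spin (HS) algebra and a spectrum of fields in $AdS_d$. One seeks nonlinear equations that gauge this algebra and linearize to this spectrum. Vasiliev [1] found them for the scalar singleton (type A) and posed the problem of going beyond totally symmetric fields. Equations for the spinor singleton (type B), whose gauge fields have hook diagrams, were given in [2,3,4]. Models based on several copies of the type-A oscillators were proposed in [5].

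For even $d$ the scalar and the spinor are the only unitary singletons. For odd $d$ there is one of every spin $j$ [6], such as the Maxwell field for $d=5$ and the self-dual tensor for $d=7$. For $j\ge1$ the HS algebras [7], the spectra [8] and some linearized equations [9] are known. To our knowledge the nonlinear equations are not.

Sharapov and Skvortsov [3,10] gave a general construction that starts from a deformation of the HS algebra extended by a reflection. Its application to the supersymmetric $AdS_5$ theory was suggested in [11]. Its cubic vertex has the factorized form $\phi(\omega,\omega)C$, and the existence of other vertices was left open [3, footnote 7]. We shall see that for $j\geq1$ every factorized vertex is trivial on $(A)dS_d$, so that a different construction is needed. Our main result is the following.

**Theorem 1.** *Let $d\ge5$ be odd and $j\in\frac12\mathbb Z_{\ge0}$. There is a formally consistent system*
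$$
d\omega+\omega\omega=\mathcal V(\omega,\omega,C)+\mathcal V(\omega,\omega,C,C)+\dots,\qquad dC+\omega C-C\omega=\mathcal U(\omega,C,C)+\dots \tag{1.1}
$$
*for a 1-form $\omega$ in the HS algebra of the chiral spin $j$ singleton and a 0-form $C$ in its twisted adjoint module. It has $(A)dS_d$ as a solution. The propagating gauge fields of its linearization are the massless fields with Young diagrams*
$$
(s,a_1,a_1,a_2,a_2,\dots),\qquad s\ge2j\ge a_1\ge a_2\ge\dots\ge0,\quad s>a_1, \tag{1.2}
$$
*of height at most $(d-1)/2$, each occurring once.*

The cases $j=0,\frac12$ give the type-A and chiral type-B spectra. For $j=1$ we obtain theories with one graviton which, for $d\ge7$, contain fields with diagrams $(s,2,2)$. Theorem 2 in Section 7 extends the construction to any finite multiplet of singletons, including the $\mathcal N=4$ Maxwell and $(2,0)$ tensor multiplets.

The idea is to describe the spin $j$ singleton by a module over the type-A algebra and to deform this module. We use the deformed oscillators of [1], the reading of HS equations as a flat connection with a covariantly constant representation [12], and restriction to a nilpotent orbit [13]. The new ingredients are the vanishing of the obstructions for these modules and the proof that the resulting vertex sources every field in (1.2).

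As in [1,3], consistency means the identities implied by $d^2=0$, to all orders in $C$. Locality is not claimed. We work over $\mathbb C$ and do not treat reality conditions.

## 2. Free higher spin gauge fields

Let $d=2m-1$ with $m\ge3$, and let $\mathfrak g=so(2m)$ have vector module $V$. A unit vector $v\in V$ determines the Lorentz subalgebra $\mathfrak h=so(2m-1)$, the decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak p$, and the reflection $\tau$ along $v$. The $(A)dS_d$ vacuum is a flat $\mathfrak g$-connection $\omega_0$ whose $\mathfrak p$-part $E$ is a frame. Finite-dimensional irreducible modules are denoted by their highest weights.

We use the following classical result [14]. Given such a module $\mathbb Y=(y_1,\dots,y_m)$, there are exactly $m$ irreducible $(\mathfrak g,\mathfrak h)$-modules $U_0=\mathbb Y,U_1,\dots,U_{m-1}$ with its central character. The module $U_i$ is the sum, with multiplicity one, of the Lorentz diagrams $\ell=(\ell_1,\dots,\ell_{m-1})$ satisfying
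$$
\ell_1\ge y_1+1\ge\ell_2\ge y_2+1\ge\dots\ge\ell_i\ge y_i+1,\qquad y_l\ge\ell_l\ge|y_{l+1}|\quad(l>i). \tag{2.1}
$$

Consider a 1-form $\omega$ in $\mathbb Y$ and a 0-form $C$ in a $(\mathfrak g,\mathfrak h)$-module $U$, subject to
$$
D_0\omega=\kappa(\omega_0,\omega_0,C),\qquad D_0C=0. \tag{2.2}
$$
Consistency says that $\kappa$ is a 2-cocycle. Coboundaries are removed by redefinitions $\omega\to\omega+b(\omega_0,C)$, so these systems are classified by $\mathrm{Ext}^2_{\mathfrak g}(U,\mathbb Y)$. Since $H^1(\mathfrak h)=H^2(\mathfrak h)=0$, the Hochschild–Serre spectral sequence shows that this group is computed by the Lorentz covariant cochains $\mathrm{Hom}_{\mathfrak h}(\Lambda^p\mathfrak p\otimes U,\mathbb Y)$.

Tensoring with $\Lambda^p\mathfrak p$ changes at most $p$ rows of a diagram, each by one box. Hence there are no covariant 2-cochains for $U_i$ with $i\ge3$. For $U_2$ there are no covariant 1-cochains, and a 2-cochain involves only the Weyl tensors, for which $\ell_1=y_1+1$ and $\ell_2=y_2+1$. Moreover $\dim\mathrm{Ext}^2_{\mathfrak g}(U_2,\mathbb Y)\le1$. Indeed, the translation principle [15] reduces this to $\mathbb Y=\mathbb C$, where there is only one covariant 2-cochain.

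For $U=U_2$, $\kappa\ne0$ and $y_1=y_2=s-1$, the system (2.2) is the unfolded form of the massless field with diagram $(s,y_3,\dots,y_m)$ and lowest energy $s+d-3$ [16]. If $y_m\neq0$, the field is self-dual.

## 3. Singleton higher spin algebras

### 3.1 The type-A algebra and the minimal orbit

Let $\mathcal D$ be the Weyl algebra with relations $[Y^A_i,Y^B_k]=\varepsilon_{ik}\eta^{AB}$, $i,k=1,2$. The bilinears $t_{ik}=\frac12\{Y_i^A,Y_{kA}\}$ span $sp(2)$. The $sp(2)$-invariant bilinears $L_\xi$, $\xi\in\mathfrak g$, span $\mathfrak g$. The type-A algebra [1] is
$$\mathcal A=(\mathcal D/\mathcal Dt)^{sp(2)}.$$
Filtering by polynomial degree gives $\mathrm{gr}\,\mathcal A=\mathcal O=\bigoplus_{k\geq0}(k,k,0,\dots,0)$. This is the coordinate ring of the cone $O\cup\{0\}$, where $O$ is the minimal nilpotent orbit of $G=Spin(2m)$.

The orbit $O$ is a $\mathbb C^*$-bundle over the variety of isotropic 2-planes, whose Levi algebra is $gl(2)\oplus so(2m-4)$. An irreducible $so(2m-4)$-module $\mu$ therefore defines a homogeneous bundle $E_\mu$ on $O$. Its cohomology is the sum over $k\in\mu_1+\mathbb Z$ of the groups that Bott's theorem [17] assigns to the weights $(k,k,\mu)$.

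**Lemma 1.** *We have $H^0(O,E_\mu)=\bigoplus_{k\ge|\mu_1|}(k,k,\mu)$ and $H^1(O,E_\mu)=0$. The group $H^2(O,E_\mu)$ vanishes unless $|\mu_1|\ge|\mu_2|+2$, where $\mu_2=0$ for $m=3$. It is a finite sum of modules $(|\mu_1|-2,k+1,\pm(k+1),\mu_2,\dots)$ with distinct $k$.*

*Proof.* Adding the Weyl vector $(m-1,\dots,0)$ to $(k,k,\mu)$ gives $(x,x-1,z_1,\dots,z_{m-2})$, with $x=k+m-1$ and $z_l=\mu_l+m-2-l$. A singular weight contributes nothing. A regular weight contributes in the degree $p$ equal to the number of positive roots that are negative on it.

For a regular weight, $x\pm z_l$ and $x-1\pm z_l$ are consecutive nonzero integers, so they have the same sign. If $x<\frac12$, then $p\ge1+2(m-2)\ge3$. If $x>\frac12$, then $p=2\,\#\{l:|z_l|>x\}$. Thus $p\ne1$, and $p=2$ requires $|z_1|>x>x-1>|z_2|$, the last inequality being absent for $m=3$. Reordering the entries gives the stated weights. ∎

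Let $\sigma_j=(j,\dots,j)$ and $\bar\sigma_j=(j,\dots,j,-j)$ be $so(2m-4)$-modules. For $j\le j'$ their products are multiplicity free and are given by [18]
$$
\begin{aligned}
\sigma_j^*\otimes\sigma_{j'}&=\bigoplus\,\big[(j'-j,\dots,j'-j)+(a_1,a_1,a_2,a_2,\dots)\big],\\
\bar\sigma_j^*\otimes\sigma_{j'}&=\bigoplus\,\big[(j'-j,\dots,j'-j)+(2j,c_1,c_1,c_2,c_2,\dots)\big].
\end{aligned}\tag{3.1}
$$
The sums run over integers $2j\ge a_1\ge a_2\ge\dots\ge0$ and $2j\ge c_1\ge c_2\ge\dots\ge0$. There are as many pairs as fit, and a remaining entry is zero. The other cases follow by duality and reflection.

### 3.2 Singleton modules

Let $F_j$ be the $\mathfrak g$-module $(j,\dots,j)$. Then
$$V\otimes F_j=(j+1,j,\dots,j)\oplus F_j^-,$$
where $F^-_j=(j,\dots,j,j-1)$ for $j>0$ and $F_0^-=0$. Let $\mathcal X_j$ be the quotient of $\mathcal D\otimes F_j$ by the left submodule generated by $t_{ik}\otimes F_j$ and by the two copies of $F^-_j$ in $Y_i\otimes F_j$, $i=1,2$. These relations are Dirac's ambient space equations for the chiral spin $j$ singleton [6]: a multispinor is annihilated by $Y^A_i\Gamma_A$ on each index. Put
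$$X_j=\mathcal X_j^{\,sp(2)}.$$
This is a left $\mathcal A$-module generated by $F_j$, and $X_0=\mathcal A$.

The opposite chirality is described by $\tau X_j$, on which $f\in\mathcal A$ acts as $\tau(f)$. We call $X_j$ and $\tau X_j$ *singleton modules*. Statements about $X_j$ carry over to $\tau X_j$ by reflection.

Let $\mathrm{ad}_\xi$ be the diagonal action of $\mathfrak g$ on $\mathcal D\otimes F_j$. The operators
$$\rho(\xi)=\mathrm{ad}_\xi-L_\xi$$
commute with $\mathcal A$ and represent $\mathfrak g$ on $X_j$. The symmetries of a linear equation are the endomorphisms of its module, so we define the HS algebra of the singleton as
$$\mathfrak a_j=\mathrm{End}_{\mathcal A}(X_j)\supset\rho(\mathfrak g).$$

**Lemma 2.** *We have $\mathrm{gr}\,X_j=H^0(O,E_{\sigma_j})$. The representation $\rho$ has the central character of the highest weight $(j-1,\dots,j-1)$.*

*Proof.* Let $\Omega$ be the mixed Casimir operator on $\mathbb C[Y]\otimes F_j$. On $V\otimes F_j$ the image of $\Omega-j$ lies in $F_j^-$. As $\mathfrak g$ acts on polynomials by derivations, $\Omega=2kj$ in degree $2k$, modulo the relations. On $(k,k,0,\dots)\otimes F_j$ this eigenvalue occurs only on the Cartan component.

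Hence $\mathrm{gr}\,X_j$ is a quotient of the sum of the Cartan components, which is $H^0(O,E_{\sigma_j})$ by the Borel–Weil theorem. Each component generates all the higher ones, so every proper equivariant quotient is finite-dimensional. It remains to show that $X_j$ is infinite-dimensional.

Write $V=V_+\oplus V_-$, the spans of the weights $e_a$ and $-e_a$. Consider the Fock module whose vacuum is annihilated by $Y_i(V_-)$. The vacuum is $sp(2)$-invariant and has weight $(1,\dots,1)$. Let $\psi\in F_j^*$ be the coordinate along the highest weight vector. No weight of $F_j^-$ has an entry larger than $j$, so $(1\otimes\psi)F_j^-\subset V_-$.

Therefore $f\mapsto\psi(f)|0\rangle$ extends to a surjection $\Psi$ of $\mathcal X_j$ onto the Fock module. It maps $X_j$ onto the $sp(2)$-invariants, which form an infinite-dimensional space. This proves the first claim.

The center of $U(\mathfrak g)$ acts through $\rho$ by scalars, since the generating module $F_j$ occurs only once in $X_j$. On the generators one finds $\Psi\rho(\xi)=0$ for negative root vectors $\xi$, and $\Psi\rho(\xi)=(j-1,\dots,j-1)(\xi)\,\Psi$ for Cartan elements. This identifies the scalars. ∎

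For $j<1$ this character is singular. In particular, $\mathcal A$ has no nonzero finite-dimensional modules. For $j\ge1$ it is the character of the finite-dimensional module $N_j=(j-1,\dots,j-1)$.

**Lemma 3.** *Let $X,X'$ be singleton modules with bundles $E,E'$. Then*
$$
\mathrm{gr}\,\mathrm{Hom}_{\mathcal A}(X,X')=H^0(O,E^*\otimes E'),\qquad \mathrm{Ext}^1_{\mathcal A}(X,X')=0,
$$
*and $\mathrm{Ext}^2_{\mathcal A}(X,X')$ is a $G$-subquotient of $H^2(O,E^*\otimes E')$. In particular, $\mathrm{Ext}^2_{\mathcal A}(X_j,X_j)=0$.*

*Proof.* Let $\Gamma=\mathrm{gr}\,X$ and $\Gamma'=\mathrm{gr}\,X'$. Since $\Gamma'=H^0(O,E')$ and $H^1(O,E')=0$, the local cohomology of $\Gamma'$ at the vertex vanishes in degrees $\le2$. The same is then true of $R\mathrm{Hom}_{\mathcal O}(\Gamma,\Gamma')$. Thus the restriction map
$$\mathrm{Ext}^p_{\mathcal O}(\Gamma,\Gamma')\to H^p(O,E^*\otimes E')$$
is bijective for $p\le1$ and injective for $p=2$. By Lemma 1, $\mathrm{Ext}^1_{\mathcal O}(\Gamma,\Gamma')=0$.

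An equivariant filtered free resolution of $X$ gives a convergent spectral sequence from $\mathrm{Ext}_{\mathcal O}(\Gamma,\Gamma')$ to $\mathrm{Ext}_{\mathcal A}(X,X')$. The differentials leaving degree zero vanish because $\mathrm{Ext}^1_{\mathcal O}=0$. This gives the general statements. Finally, every $\mu\subset\sigma_j^*\otimes\sigma_j$ has $\mu_1=\mu_2$, so $H^2(O,E_\mu)=0$. ∎

By (3.1), the adjoint decomposition of the HS algebra is
$$
\mathfrak a_j=\bigoplus\mathbb Y_{s,a},\qquad \mathbb Y_{s,a}=(s-1,s-1,a_1,a_1,a_2,a_2,\dots),\qquad a_1\le\min(2j,s-1). \tag{3.2}
$$
For $m=3$ there are no labels $a_t$, and we set $a_1=0$ in inequalities.

## 4. Twisted adjoint representation and Central On-Mass-Shell theorem

The twisted adjoint module is
$$
M_j=\mathrm{Hom}_{\mathcal A}(\tau X_j,X_j)=\{C\in\mathrm{End}_{\mathbb C}X_j:\ C(\tau(f)x)=f\,C(x)\}.
$$
It is an $\mathfrak a_j$-bimodule under composition. The twisted adjoint action is $\xi\cdot C=\rho(\xi)C-C\rho(\xi)$.

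There is also the locally finite action $\rho(\xi)C-C\rho(\tau\xi)$, which agrees with the former on $\mathfrak h$. Under it, Lemma 3 and (3.1) give
$$
M_j=\bigoplus\Lambda,\qquad \Lambda=(k,k,2j,c_1,c_1,\dots),\qquad k\ge2j\ge c_1\geq\dots\ge0 .
$$
By the interlacing rule, the Lorentz components of $\Lambda$ are $\ell=(k,s,a_1,c_1,a_2,c_2,\dots)$. Hence $M_j$ contains exactly once each Lorentz diagram with $\ell_2\ge2j\ge\ell_3$, and no others. Let $M_{s,a}$ be the sum of the components with $\ell_2=s$ and $\ell_{2t+1}=a_t$ for all $t\geq 1$.

**Lemma 4.** *Each $M_{s,a}$ is a submodule for the twisted adjoint action. The quadratic Casimir operator acts on it by*
$$
c_{s,a}=2(s-1)(s+2m-4)+2\sum_t a_t(a_t+2m-3-4t). \tag{4.1}
$$
*For $s>a_1$ this is also its value on $\mathbb Y_{s,a}$.*

*Proof.* Write the Casimir element as $c=c_{\mathfrak h}+c_{\mathfrak p}$, normalized by
$$c(\Lambda)=\sum_l\Lambda_l(\Lambda_l+2m-2l),\qquad c_{\mathfrak h}(\ell)=\sum_l\ell_l(\ell_l+2m-1-2l).$$
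By (3.2), the only Lorentz invariants in $\mathfrak a_j$ are scalars. So $\rho(c_{\mathfrak p})$ is a scalar, and averaging over $G$ gives
$$\rho(c_{\mathfrak p})=\frac{\dim\mathfrak p}{\dim\mathfrak g}\,\rho(c)=(j-1)(j+m-2).$$

On $\mathfrak p$ the two actions on $M_j$ are a commutator and an anticommutator. The sum of their operators $c_{\mathfrak p}$ is therefore $4\rho(c_{\mathfrak p})$. Thus the twisted Casimir operator acts on $\ell\subset\Lambda$ by
$$2c_{\mathfrak h}(\ell)-c(\Lambda)+4(j-1)(j+m-2).$$
The dependence on $k$, $c_t$ and $j$ cancels, leaving (4.1).

This expression is strictly increasing in $s$ and in each $a_t$. The action of $\mathfrak p$ changes at most one row of $\ell$ and commutes with the Casimir operator. It therefore preserves $s$ and $a$. The value on $\mathbb Y_{s,a}$ follows from the formula for $c(\Lambda)$. ∎

We can now state the precise form of the free limit in Theorem 1.

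**Central On-Mass-Shell theorem.** *For $s\ge2j$ and $s>a_1$ one has $M_{s,a}\cong U_2(\mathbb Y_{s,a})$. After a linear field redefinition, the linearization of (1.1) reads*
$$
D_0\omega_{s,a}=\begin{cases}\kappa_{s,a}(E,E,C_{s,a}),&s\ge2j,\\ 0,&s<2j,\end{cases}\qquad\qquad D_0C_{s,a}=0, \tag{4.2}
$$
*where every $\kappa_{s,a}$ is a nontrivial cocycle.*

The finitely many connections with $s<2j$ are thus flat. The 0-forms with $s=a_1=2j$ have no gauge field and generalize the scalar of [1]. The labels $(s,a)$ of the 0-forms are those that occur in the product of the singleton with its conjugate [8].

## 5. Nonlinear equations

### 5.1 The deformed algebra

Following [1], deform the oscillators along $v$:
$$
[Y^A_i,Y^B_k]=\varepsilon_{ik}(\eta^{AB}+\nu\,v^Av^B),\qquad \nu\,Y=\tau(Y)\,\nu. \tag{5.1}
$$
The resulting algebra $\hat{\mathcal D}$ has a basis of ordered monomials in $Y$ and $\nu$. The $t_{ik}$ still span $sp(2)$, rotate $Y_i^A$ as doublets and commute with $\nu$ [1,19]. Set
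$$\mathcal R=(\hat{\mathcal D}/\hat{\mathcal D}t)^{sp(2)}.$$

Give $\nu$ filtration degree zero. The three symbols of $t_{ik}$ are central and form a regular sequence, since their zero set has codimension three. The associated graded of the Chevalley–Eilenberg complex $\hat{\mathcal D}\otimes\Lambda^\bullet sp(2)$ is then an acyclic Koszul complex. Hence $\mathrm{gr}(\hat{\mathcal D}/\hat{\mathcal D}t)=\mathbb C[Y]/(t)\otimes\mathbb C[\nu]$. Taking invariants, we find that $\nu$ is not a zero divisor in $\mathcal R$, and
$$
\nu r=\tau(r)\nu,\qquad \mathcal R/\nu\mathcal R=\mathcal A. \tag{5.2}
$$

Let $\hat L_\xi\in\mathcal R$ be the same bilinears as $L_\xi$. From (5.1),
$$
[\hat L_\xi,\hat L_\eta]=\hat L_{[\xi,\eta]}+\nu\,\beta(\xi,\eta). \tag{5.3}
$$
Here $\beta(\xi,\eta)=\hat L_{[\xi,\eta]}$ if $\xi,\eta\in\mathfrak p$, and $\beta=0$ if either argument lies in $\mathfrak h$.

### 5.2 The generating system

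Let $X$ be a singleton module or a finite sum of them. It is an $\mathcal R$-module, with action $\pi$ and $\pi(\nu)=0$. Introduce a 1-form $W$ and 0-forms $S(r)$, linear in $r\in\mathcal R$, all valued in $\mathrm{End}_{\mathbb C}X$. The nonlinear equations are
$$
dW+WW=0,\qquad dS(r)+WS(r)-S(r)W=0,\qquad S(r)S(r')=S(rr'). \tag{5.4}
$$
They have the vacuum solution $W=\rho(\omega_0)$, $S=\pi$. The 0-form $S(\nu)$ plays the role of $B*\mathcal K$ in [1]. No ideal remains to be factored out.

Consider the Hochschild complex $\mathfrak B^p=\mathrm{Hom}(\mathcal R^{\otimes p},\mathrm{End}_{\mathbb C}X)$, with differential $\delta$ and the cup product. Its cohomology is $H^p=\mathrm{Ext}^p_{\mathcal R}(X,X)$. In terms of $\mathcal W=W+(S-\pi)$, with the usual Koszul signs, (5.4) becomes
$$(d+\delta)\mathcal W+\mathcal W\mathcal W=0 .$$

To compute $H^p$, note that (5.2) gives $\mathrm{Tor}_0^{\mathcal R}(\mathcal A,X)=X$ and $\mathrm{Tor}_1^{\mathcal R}(\mathcal A,X)=\tau X$, with no higher Tor groups. Change of rings yields a long exact sequence for any pair $X,X'$. Its terms $\mathrm{Ext}^1_{\mathcal A}(X,X')$ and $\mathrm{Ext}^1_{\mathcal A}(\tau X,X')$ vanish by Lemma 3, leaving
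$$
0\to\mathrm{Ext}^1_{\mathcal R}(X,X')\to\mathrm{Hom}_{\mathcal A}(\tau X,X')\xrightarrow{\ \theta\ }\mathrm{Ext}^2_{\mathcal A}(X,X')\to\mathrm{Ext}^2_{\mathcal R}(X,X')\to0. \tag{5.5}
$$
The first map sends a derivation $u:\mathcal R\to\mathrm{Hom}_{\mathbb C}(X,X')$ to $u(\nu)$. The map $\theta$ is composition with a natural class $\theta_X\in\mathrm{Ext}^2_{\mathcal A}(X,\tau X)$.

For $X=X'=X_j$, Lemma 3 now gives
$$
H^0=\mathfrak a_j,\qquad H^1=M_j,\qquad H^2=0. \tag{5.6}
$$

### 5.3 Elimination of the auxiliary fields

Choose representatives $\iota:H\to\mathfrak B$, a projection $\Pi:\mathfrak B\to H$ and a homotopy $\Delta$ such that
$$\Pi\iota=1,\qquad\delta\Delta+\Delta\delta=1-\iota\Pi,\qquad\Delta^2=0,\quad\Delta\iota=0,\quad\Pi\Delta=0.$$
Let $\Phi=\omega+C$, with $\omega$ a 1-form in $H^0$ and $C$ a 0-form in $H^1$. Consider
$$
\mathcal W=\iota\Phi-\Delta(\mathcal W\mathcal W),\qquad d\Phi+\Pi(\mathcal W\mathcal W)=0. \tag{5.7}
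$$
The first equation determines $\mathcal W$ recursively, each order in $C$ being a finite sum. By the homotopy transfer theorem [20], the multilinear maps in $\Pi(\mathcal W\mathcal W)$ obey the $A_\infty$ relations on $H$.

The second equation has a 2-form component in $H^0$, a 1-form component in $H^1$ and a 0-form component in $H^2$. The last would be an algebraic constraint on $C$, and it is absent because $H^2=0$. The $A_\infty$ relations are then the consistency conditions of the other two components, which have the form (1.1).

Thus (1.1) is formally consistent whenever $H^2=0$, and it has the standard gauge symmetry of an unfolded system. Setting $C=0$ and $\omega=\rho(\omega_0)$ solves it. To complete the proof of Theorem 1, it remains to establish (4.2).

## 6. Perturbative analysis

### 6.1 The linearized vertex

At first order, (5.7) takes the form (2.2), with $\omega$ in $H^0$ and $C$ in $H^1$. To identify $\kappa$, put $u_C=\iota C$ and $w(\xi,C)=\Delta[\rho(\xi),u_C]$. Then
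$$
[\rho(\xi),u_C]-u_{\xi\cdot C}=\delta w(\xi,C). \tag{6.1}
$$
Since $\Pi w=0$, the vertex is, up to sign, the Chevalley–Eilenberg differential of $w$:
$$
\kappa(\xi,\eta,C)=\Big([\rho(\xi),w(\eta,C)]-w(\eta,\xi\cdot C)-(\xi\leftrightarrow\eta)\Big)-w([\xi,\eta],C). \tag{6.2}
$$
So $\kappa$ represents the Yoneda class of the exact sequence of $\mathfrak g$-modules
$$
0\to\mathrm{Hom}_{\mathcal A}(X,X')\to\mathrm{Hom}_{\mathbb C}(X,X')\xrightarrow{\delta}\mathrm{Der}\big(\mathcal R,\mathrm{Hom}_{\mathbb C}(X,X')\big)\to\mathrm{Ext}^1_{\mathcal R}(X,X')\to0 \tag{6.3}
$$
for $X=X'$. Denote the class for a general pair by $\kappa_{X,X'}$. Any $u_C$ and $w$ satisfying (6.1) may be used to compute it.

We shall show that a single nontrivial component, the type-A Maxwell equation, forces all the required components to be nontrivial. Identify $\mathrm{End}_{\mathcal A}(\mathcal A)$ with $\mathcal A$ by evaluation at $1$, and let $\mathrm{tr}:\mathcal A\to\mathbb C$ be the projection onto the $\mathfrak g$-invariants.

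**Lemma 5.** *The class $\mathrm{tr}\circ\kappa_{\mathcal A,\mathcal A}$ is nonzero.*

*Proof.* Choose a linear lift $x\mapsto\hat x$ from $\mathcal A$ to $\mathcal R$. Define $\varphi_r$ and $\psi_\xi$ by
$$
r\hat x=\widehat{rx}+\nu\,\varphi_r(x),\qquad \hat x\hat L_\xi=\widehat{xL_\xi}+\nu\,\psi_\xi(x)\pmod{\nu^2}.
$$
Associativity shows that $u_C(r)=C\varphi_r$ is a derivation with $u_C(\nu)=C$. It also shows that $w(\xi,C)=C\psi_\xi$ solves (6.1), up to an overall sign. Here $\rho(\xi)x=-xL_\xi$, and (6.2) becomes
$$C\big([\rho(\xi),\psi_\eta]-[\rho(\eta),\psi_\xi]-\psi_{[\xi,\eta]}\big).$$
Multiplying (5.3) on the left by $\hat x$ shows that the operator in parentheses sends $x$ to $\tau(x)\beta(\xi,\eta)$. Therefore
$$
\mathrm{tr}\,\kappa(\xi,\eta,C)=\pm\,\mathrm{tr}\big(\beta(\xi,\eta)\,C(1)\big).
$$

This is a Lorentz covariant cocycle. It is nonzero for $C(1)=L_{[\xi,\eta]}$ with suitable $\xi,\eta\in\mathfrak p$, because the Casimir element takes the value $-m(m-2)\neq0$ in $\mathcal A$. Such a $C$ lies in the direct summand $M_{1,0}$. This summand contains no Lorentz vector, so it admits no covariant 1-cochain with values in $\mathbb C$. The cocycle is therefore nontrivial. ∎

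**Lemma 6.** *Let $X,X'$ be singleton modules of spins $j,j'$. Let $\mathbb Y$ be an irreducible component of $\mathrm{Hom}_{\mathcal A}(X,X')$ whose first row is longer than $j+j'-2$. Then the $\mathbb Y$-component of $\kappa_{X,X'}$ is nonzero.*

*Proof.* Let $I\subset\mathrm{Hom}_{\mathcal A}(X,X')$ be the span of the maps that factor through $\mathcal A$. Sections of $E'$ and of $E^*$ generate these bundles at every point of the quasi-affine variety $O$. By Lemma 3, the quotient of $\mathrm{gr}\,\mathrm{Hom}_{\mathcal A}(X,X')$ by their products is a finitely generated module supported at the vertex. Hence $I$ has finite codimension.

The quotient by $I$ is a bimodule over $\rho(\mathfrak g)$. By Lemma 2 it is zero unless $j,j'\ge1$. In that case it is a multiple of $\mathrm{Hom}(N_j,N_{j'})$, with the appropriate chiralities. All components of this module have first row at most $j+j'-2$. Since $\mathrm{Hom}_{\mathcal A}(X,X')$ is multiplicity free, $\mathbb Y\subset I$.

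We can thus choose finite-dimensional $\mathfrak g$-submodules $K_1\subset\mathrm{Hom}_{\mathcal A}(\mathcal A,X')$ and $K_2\subset\mathrm{Hom}_{\mathcal A}(X,\mathcal A)$ such that $K_1K_2$ contains $\mathbb Y$. Composition maps the sequence (6.3) for $(\mathcal A,\mathcal A)$, tensored with $K_1\otimes K_2$, to the sequence (6.3) for $(X,X')$. On the first terms, composition followed by projection to $\mathbb Y$ defines a $\mathfrak g$-map
$$
q:\mathrm{End}_{\mathcal A}(\mathcal A)\to\mathrm{Hom}(K_1\otimes K_2,\mathbb Y),\qquad q(1)\ne0 .
$$

If the $\mathbb Y$-component of $\kappa_{X,X'}$ vanished, naturality of the Yoneda class would give $q\circ\kappa_{\mathcal A,\mathcal A}=0$. By complete reducibility, the target of $q$ has an invariant functional equal to $1$ on $q(1)$. Its composition with $q$ is $\mathrm{tr}$. This contradicts Lemma 5. ∎

### 6.2 Proof of the Central On-Mass-Shell theorem

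Fix $\mathbb Y=\mathbb Y_{s,a}\subset\mathfrak a_j$. Since $M_j$ is Lorentz multiplicity free, it is a direct sum of modules with distinct central characters. Only the summand with the character of $\mathbb Y$ contributes to $\mathrm{Ext}^2_{\mathfrak g}(M_j,\mathbb Y)$. This summand has finite length, and its composition factors are among the $U_i(\mathbb Y)$.

- $U_0$ and $U_1$ do not occur. By (2.1), their Lorentz diagrams have $\ell_2<s$ and $\ell_{2t+1}=a_t$. They would lie in some $M_{s',a}$ with $s'<s$, where the Casimir value (4.1) is smaller than on $\mathbb Y$.
- The $U_i$ with $i\ge3$ admit no covariant 2-cochains, by Section 2.
- The Lorentz diagrams of $U_2$ are exactly those with $\ell_2=s$ and $\ell_{2t+1}=a_t$.

If $s<2j$, the last set of diagrams is absent from $M_j$, and so $\mathrm{Ext}^2_{\mathfrak g}(M_j,\mathbb Y)=0$.

If $s\ge2j$, the $\mathbb Y$-component of $\kappa$ is nonzero by Lemma 6, so $U_2$ occurs in $M_j$. It exhausts the Lorentz content of $M_{s,a}$, whence $M_{s,a}\cong U_2(\mathbb Y)$. No other summand $M_{s',a'}$ contributes.

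Finally, on each $M_{s',a'}$ the Casimir operator supplies a contracting homotopy for all components of $\mathfrak a_j$ with a different Casimir value. Only finitely many components remain. The redefinitions removing the trivial parts of $\kappa$ therefore combine into a single linear map $\mathfrak g\otimes M_j\to\mathfrak a_j$. This proves (4.2) and, by Section 2, Theorem 1. ∎

### 6.3 The vertex does not factorize

For $j\ge1$ the module $M_j$ does not contain the Lorentz diagram $\Lambda^2\mathfrak p=(1,1,0,\dots)$. Hence
$$
H^2(\mathfrak g,M_j)=0,\qquad j\ge1. \tag{6.4}
$$
Consider a vertex $\phi(\omega,\omega)C$ as in [3,10], where $\phi$ is a Hochschild cocycle of $\mathfrak a_j$ with values in $M_j$. By (6.4), the restriction of $\phi$ to $\mathfrak g$ is a coboundary. All gauge fields of such a theory are flat at the linearized level. The vertex constructed above is therefore not equivalent to a factorized one.

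## 7. Multiplets of singletons

When both chiralities are present, $\mathrm{Ext}^2_{\mathcal A}(X,X)$ need not vanish. We show that the map $\theta$ in (5.5) cancels this obstruction.

**Theorem 2.** *Let $X$ be any finite direct sum of singleton modules. Then (5.7) is a formally consistent system of the form (1.1). Its gauge algebra is $\mathrm{End}_{\mathcal A}(X)$, and its 0-forms take values in a sub-bimodule of finite codimension in $\mathrm{Hom}_{\mathcal A}(\tau X,X)$. Each diagonal block linearizes as in (4.2). In a block connecting spins $j$ and $j'$, every gauge field whose first row is longer than $j+j'-2$ has a nontrivial source.*

*Proof.* The statements about the linearization follow from Section 6. By (5.5), it suffices to prove that $\theta$ is surjective for each pair $X,X'$ of singleton modules.

*Step 1: the target of $\theta$.* By Lemmas 1 and 3 and (3.1), $\mathrm{Ext}^2_{\mathcal A}(X,X')$ is finite-dimensional and multiplicity free under $G$. It is a bimodule over $\rho(\mathfrak g)$, with the $G$-action as its diagonal action. By Lemma 2 it is either zero or the simple bimodule $\mathrm{Hom}(N_j,N_{j'})$, where $j,j'\ge1$.

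For equal chiralities it is zero. If $m\ge4$, this follows from $\mu_1=|\mu_2|$. If $m=3$, Lemma 1 gives first row $|j-j'|-2$, whereas $\mathrm{Hom}(N_j,N_{j'})$ has a component with first row $j+j'-2$.

As $\theta$ is a bimodule map, it remains to show that $\theta\ne0$ for opposite chiralities and $j,j'\ge1$.

*Step 2: $\theta_X\ne0$ for $X=X_j$, $j\ge1$.* Suppose $\theta_X=0$. By (5.5), the identity of $\tau X$ then defines an element of $\mathrm{Ext}^1_{\mathcal R}(X,\tau X)$. Let $\mathfrak g$ act on $X$ and $\tau X$ by the same operators $\rho$, so that this element is invariant.

Pull back the class of (6.3) for the pair $(X,\tau X)$ along this element. The result lies in $H^2(\mathfrak g,M_j)$ and vanishes by (6.4). Composition with $C\in M_j$ maps that sequence to the one for $(X,X)$ and sends the identity to $C$. Hence $\kappa_{X,X}=0$, contradicting Lemma 6.

*Step 3: different spins.* Each $X_j$ is simple under the joint action of $\mathcal A$ and $\rho(\mathfrak g)$. Indeed, a nonzero submodule is $G$-stable and has finite codimension by Lemma 2, while $\mathcal A$ has no nonzero finite-dimensional modules.

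Let $1\le j\le j'$. Lemma 3 and (3.1) provide a nonzero equivariant map $X_j\otimes F_{j'-j}\to X_{j'}$. It factors through the summand $TX_j$ on which $\rho$ has the generalized central character of $N_{j'}$. The translation functor $T$ is an equivalence between regular integral characters [15], and it respects the commuting action of $\mathcal A$. So $TX_j$ is simple and $TX_j\cong X_{j'}$.

Using also the inverse translation, each of $X_j$ and $X_{j'}$ is a direct summand of a finite sum of copies of the other. Thus, for $X$ and $X'$ of opposite chiralities, $\tau X$ is a summand of a sum of copies of $X'$. Since $\theta_X\ne0$, some $f:\tau X\to X'$ has $\theta(f)=f\circ\theta_X\ne0$. ∎

All the data are compatible with the grading of $X$ by $(-1)^{2j}$, and $\iota,\Pi,\Delta$ can be chosen even. The spinorial fields may therefore be taken to anticommute.

## 8. Discussion

Together with the known type-A and type-B systems, Theorems 1 and 2 supply nonlinear HS equations for every finite collection of unitary singletons in $d\ge5$. Repeated summands of $X$ give Yang–Mills extensions.

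A single singleton yields a propagating graviton exactly when $j\le1$. For larger $j$ the gravitational connection belongs to the flat sector of (4.2), in agreement with the spectrum [7,8]. Taking $X=X_0\oplus X_j$ gives a theory that contains both a graviton and all the fields (1.2), for any $j$.

The vertices are defined by the recursion (5.7) and depend on the choice of homotopy. We have not obtained them in closed form, and convergence of the sums over infinitely many components of $C$ is not controlled. It remains to impose reality conditions, and to compute the spectrum of the off-diagonal blocks in Theorem 2. The latter would allow a direct comparison with the linearized $\mathcal N=8$ equations of [9].
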